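\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand\Z{\mathbb Z}
\renewcommand\hat\widehat
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Finitely dependent cycle coloring by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Holroyd, Hutchcroft and Levy proved that inserting random beads into a
  necklace produces a 1-dependent 4-coloring and a 2-dependent 3-coloring of
  the cycle, which agree on arcs with the Holroyd--Liggett colorings of the
  integers. We prove this by a single coupling that treats both colorings at
  once and involves no cancellation. Finite dependence on the integers, an
  input to the original proof, becomes a corollary.
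\end{abstract}

\maketitle

\section{Introduction}
  Random variables attached to the vertices of a graph are called
  $k$\textbf{-dependent} if those in $S$ are independent of those in $T$
  whenever the vertex sets $S$ and $T$ are more than $k$ apart. They form a
  \textbf{proper $q$-coloring} if they take values in $[q]:=\{1,\ldots,q\}$
  and differ across every edge. Holroyd and Liggett \cite{HL} discovered that
  a stationary process on $\Z$ can have both properties, with $(k,q)=(1,4)$ or
  $(2,3)$, and Holroyd, Hutchcroft and Levy \cite{HHL} found the corresponding
  colorings of the cycle. For other finitely dependent colorings see
  \cite{FLS,Mallows,HL2}. Our purpose is to give a short, self-contained proof
  of the main theorem of \cite{HHL}.

  The coloring of the cycle is built as follows. Fix $q\geq 3$, and thread
  three beads on a loop, giving them distinct colors uniformly at random. In
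  each step, a gap between neighboring beads is chosen uniformly and receives
  a new bead, whose color is uniform among the $q-2$ colors that appear on
  neither side of it. When the necklace has $N$ beads, read it clockwise from
  an independent uniform bead. We write $C=(C_1,\ldots,C_N)$ for the result
  and $\mu_N$ for its law.

  The same law is also described in \cite{HHL} through the Eden model on the
  planar 3-regular tree. Here $T_1$ consists of the root, and $T_{n+1}$ is
  $T_n$ together with a uniformly chosen outside neighbor. The triangles dual
  to the vertices of $T_n$ make up a triangulated polygon $D_n$ with $N=n+2$
  vertices. One takes a uniform proper $q$-coloring of $D_n$ and reads the
  boundary clockwise from an independent uniform vertex.

  To define the coloring of $\Z$, call a word $x=x_1\cdots x_m\in[q]^m$
  \textbf{proper} if consecutive letters differ, and let $\hat x_i$ be $x$
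  without its $i$th letter. Give the empty word weight $B(\emptyset)=1$, and
  set
  \begin{equation}\label{eq:line}
    B(x)=\mathbf 1[x\text{ is proper}]\sum_{i=1}^m B(\hat x_i),
    \qquad m\geq1.
  \end{equation}
  Let $\lambda_m$ be the probability measure on $[q]^m$ proportional to $B$.
  The coloring $(X_i)_{i\in\Z}$ of \cite{HL} is the stationary process for
  which $(X_1,\ldots,X_m)$ has law $\lambda_m$ for every $m$.

  \begin{thm}[{\cite[Theorem 1]{HHL}}]\label{thm:main}
    Let $(k,q)$ be $(1,4)$ or $(2,3)$, and let $N\geq3$. Then $C$ is a
    $k$-dependent proper $q$-coloring of the $N$-cycle, whose law is preserved
    by rotations, reflections and permutations of $[q]$. Furthermore,
    $(C_1,\ldots,C_{N-k})$ and $(X_1,\ldots,X_{N-k})$ have the same law.
  \end{thm}

  The proof in \cite{HHL} introduces a cyclic version of \eqref{eq:line},
  evaluates its partition function, and matches the resulting measure with the
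  necklace. It rewrites the recurrence by M\"obius inversion and sums over $k$
  letters to recover $B$. Finite dependence is then imported from \cite{HL},
  where it rests on a consistency identity and on two binomial identities for
  $B$, one for each $q$, with separate inductions. It is remarked in
  \cite{Mallows} that all the proofs of finite dependence then available
  depended on cancellations in the finite-dimensional distributions.

  We use none of these identities. Instead we combine the independence and
  restriction claims into one statement, which passes directly from $N-1$
  beads to $N$. An \textbf{arc} is a nonempty set of consecutive sites of the
  cycle. A family of disjoint arcs is $k$\textbf{-separated} if each arc is
  followed clockwise by at least $k$ sites that lie in none of them.

  \begin{thm}\label{thm:arcs}
    Let $(k,q)$ be $(1,4)$ or $(2,3)$, let $N\geq3$, and let
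    $A_1,\ldots,A_\ell$ be $k$-separated arcs of the $N$-cycle. The words
    obtained by reading $C$ clockwise along these arcs have joint law
    $\lambda_{|A_1|}\otimes\cdots\otimes\lambda_{|A_\ell|}$.
  \end{thm}

  The idea is to ask where the newest bead landed. If it landed in an arc, a
  letter was inserted into the word on that arc. Every insertion that keeps
  the word proper can occur in this way, except for two: the new bead cannot
  extend the word, at either end, by the color of the bead just beyond that
  end. But these two insertions occur when the new bead lands just outside the
  arc and pushes the old bead in. So each stretch between arcs has to supply
  two outcomes, one to each side. The number of outcomes available on $k$
  sites is exactly
  \begin{equation}\label{eq:two}
    (q-2)k=2.
  \end{equation}

  Several ingredients come from earlier work. Induction on the last arrival is
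  the method of \cite{HL}, and pushing a bead into an arc can be seen as a
  probabilistic counterpart of a regrouping of terms in Section~2 of that
  paper. Relation \eqref{eq:two} appears in \cite{HHL,Mallows} in the form
  $qk=2(k+1)$, as the condition for a coefficient in a recurrence to vanish.
  The description of $\lambda_m$ by uniform insertions is in
  \cite[Section~4]{H}, and the comparison with the Eden model and the indexing
  by a random rotation are in \cite[Section~3]{HHL}. What is new here is the
  coupling.

  Section~\ref{sec:insert} describes a single insertion, first into a word and
  then into a necklace. Section~\ref{sec:coupling} contains the coupling and
  the proofs of both theorems.

\section{Insertions}\label{sec:insert}
  Let $y$ be a proper word of length $m-1\geq0$. An \textbf{insertion} into
  $y$ is a pair $(i,c)\in[m]\times[q]$ such that the resulting word
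  $y_1\cdots y_{i-1}\,c\,y_i\cdots y_{m-1}$ is proper.

  \begin{lemma}\label{lem:word}
    Let $m\geq1$.
    \begin{enumerate}
      \item If $w_0w_1\cdots w_m$ is proper, then the insertions into
        $y=w_1\cdots w_{m-1}$ are the $(q-2)m$ pairs $(i,c)$ with
        $c\notin\{w_{i-1},w_i\}$, and the two further pairs $(1,w_0)$ and
        $(m,w_m)$.
      \item A uniformly random insertion into a word of law $\lambda_{m-1}$
        results in a word of law $\lambda_m$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    The letters $w_0$ and $w_m$ are not part of $y$, so among the constraints
    $c\neq w_{i-1}$ and $c\neq w_i$ exactly two are not imposed: $c\neq w_0$
    for $i=1$, and $c\neq w_m$ for $i=m$. This gives (i). In particular every
    proper word of length $m-1$ has the same number of insertions. The
    probability of obtaining a proper word $x$ in (ii) is therefore
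    proportional to $\sum_i\lambda_{m-1}(\hat x_i)$, and hence to $B(x)$.
  \end{proof}

  Turning to the cycle, we first recall why the Eden model gives $\mu_N$. The
  outside neighbors of $T_n$ correspond bijectively to the sides of $D_n$.
  Thus $D_{n+1}$ is formed by joining a new vertex to the two ends of a uniform
  side. Every proper coloring of $D_n$ has exactly $q-2$ extensions to
  $D_{n+1}$, so a uniform extension of a uniform coloring is uniform. Along the
  boundary, this is one step of the necklace process.

  We regard a coloring of the $N$-cycle as an $N$-periodic sequence indexed by
  $\Z$. Let $N\geq4$ and let $W$ have law $\mu_{N-1}$. For $i\in\Z$ and
  $s\in[q-2]$, let $Z$ be the $s$th smallest color outside $\{W_{i-1},W_i\}$.
  Placing a bead of color $Z$ at site $i$ gives the $N$-periodic sequence
  \begin{equation}\label{eq:move}
    W^{i,s}_j:=
    \begin{cases}
      W_j,& i-N<j<i,\\
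      Z,& j=i,\\
      W_{j-1},& i<j<i+N.
    \end{cases}
  \end{equation}
  (The first and last lines are consistent because $W$ has period $N-1$.) A
  \textbf{move} is a pair $(i,s)$ with $i$ taken modulo $N$, so there are $q-2$
  moves at each site.

  \begin{lemma}\label{lem:move}
    The sequence $W^{i,s}$ has the law of $W^{0,s}$ rotated by $i$ sites. In
    particular its law depends only on the move. If the move is uniformly
    random and independent of $W$, the resulting law is $\mu_N$.
  \end{lemma}
  \begin{proof}
    Since $W$ is read from a uniform bead, its law is invariant under rotation,
    which gives the first claim. For the same reason, the gap between $W_{-1}$
    and $W_0$ is a uniform gap of the necklace. So for uniform $s$ the sequence
    $W^{0,s}$ is the necklace after one more step, and a uniform rotation
    selects the bead from which to read it.
  \end{proof}

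\section{Coupling}\label{sec:coupling}
  \begin{proof}[Proof of Theorem~\ref{thm:arcs}]
    We use induction on $N$, the case $\ell=0$ being trivial. For $N=3$ there
    is room for only one arc, of length 1 or 2, and both laws in question are
    uniform on the proper words of that length.

    Let $N\geq4$, and generate $C$ from $W$ by a uniform move, as in
    Lemma~\ref{lem:move}. Call each maximal run of sites outside the arcs a
    \textbf{spacer}. We distribute moves among the arcs as follows. Each arc
    receives all the moves at its own sites. Each spacer gives one move at its
    first site to the preceding arc, and a different move at its last site to
    the following arc; by \eqref{eq:two} it has enough moves to do so. Again by
    \eqref{eq:two}, a move can be left over only in a spacer of more than $k$
    sites.

    We show that the words have the claimed joint law conditional on any one
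    leftover move, and also conditional on the move belonging to any one arc.
    These events form a partition, so this suffices. By Lemma~\ref{lem:move} we
    may rotate the arcs and moves together in each case.

    \smallskip
    \emph{A leftover move.} Take its site to be $0$. By \eqref{eq:move} we have
    $C_j=W_{j-1}$ for $0<j<N$. The words are therefore read from $W$ along arcs
    of the same lengths. One spacer has lost a site, but it had more than $k$,
    so the inductive hypothesis applies.

    \smallskip
    \emph{The moves of an arc.} Take the arc to be $A_1=\{1,\ldots,m\}$, where
    $m<N$. Represent the sites of its moves by $i=0,1,\ldots,m+1$, and apply
    \eqref{eq:move} with the same $W$ for all of them; see
    Figure~\ref{fig:moves}. (If $m=N-1$, then $i=0$ and $i=m+1$ stand for two
    different moves at one site.) The other arcs lie in $\{m+2,\ldots,N-1\}$,
    where $C_j=W_{j-1}$ whichever of these moves is made. Writing
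    $Y=W_1\cdots W_{m-1}$, the word on $A_1$ is
    \[
      C_1\cdots C_m=
      \begin{cases}
        W_0\,Y,& i=0,\\
        W_1\cdots W_{i-1}\,Z\,W_i\cdots W_{m-1},& 1\leq i\leq m,\\
        Y\,W_m,& i=m+1.
      \end{cases}
    \]
    By Lemma~\ref{lem:word}(i), the moves of $A_1$ produce each insertion into
    $Y$ exactly once. Hence, conditional on all of $W$, the word on $A_1$ is the
    result of a uniform insertion into $Y$.

    Now $Y$ and the other words are read from $W$ along
    $\{1,\ldots,m-1\}$, $A_2-1,\ldots,A_\ell-1$. These arcs of the
    $(N-1)$-cycle are $k$-separated, since the spacers have kept their lengths.
    (If $m=1$, discard the empty arc, which can only lengthen a spacer.) By the
    inductive hypothesis their words have joint law
    $\lambda_{m-1}\otimes\lambda_{|A_2|}\otimes\cdots\otimes\lambda_{|A_\ell|}$.
    The insertion acts on the first factor alone, and by
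    Lemma~\ref{lem:word}(ii) turns it into $\lambda_m$.
  \end{proof}

  \begin{figure}[t]
    \[
      \renewcommand\arraystretch{1.15}
      \begin{array}{l@{\qquad}c|ccc|c@{\qquad}c}
        \text{site} & 0 & 1 & 2 & 3 & 4 & \text{number of moves}\\ \hline
        i=0 & Z   & W_0 & W_1 & W_2 & W_3 & 1\\
        i=1 & W_0 & Z   & W_1 & W_2 & W_3 & q-2\\
        i=2 & W_0 & W_1 & Z   & W_2 & W_3 & q-2\\
        i=3 & W_0 & W_1 & W_2 & Z   & W_3 & q-2\\
        i=4 & W_0 & W_1 & W_2 & W_3 & Z   & 1
      \end{array}
    \]
    \caption{\label{fig:moves} The moves of the arc $\{1,2,3\}$. Between the
    vertical lines, each insertion into $W_1W_2$ occurs once, whatever the
    colors $W_0$ and $W_3$ may be.}
  \end{figure}

  \begin{proof}[Proof of Theorem~\ref{thm:main}]
    Each step of the necklace process keeps the coloring proper. The symmetries
    hold because the process favors no direction and no color, and the starting
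    bead is uniform. Theorem~\ref{thm:arcs} for the single arc
    $\{1,\ldots,N-k\}$ shows that $(C_1,\ldots,C_{N-k})$ has law
    $\lambda_{N-k}$.

    Finally, let $S$ and $T$ be nonempty sets of sites more than $k$ apart.
    Delete from the cycle every maximal run of $k$ or more sites outside
    $S\cup T$. Any path from $S$ to $T$ crosses such a run. What remains is
    therefore a $k$-separated family of arcs covering $S\cup T$, none of which
    meets both $S$ and $T$. By Theorem~\ref{thm:arcs}, the colors on $S$ are
    independent of those on $T$.
  \end{proof}

  The argument used only the definition of $\lambda_m$, and did not even
  assume that $X$ exists. It thus also proves the main theorem of \cite{HL}.

  \begin{cor}
    For $(k,q)=(1,4)$ and $(2,3)$, the measures $\lambda_m$ are the interval
    marginals of a stationary $k$-dependent proper $q$-coloring of $\Z$.
  \end{cor}
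  \begin{proof}
    By Theorem~\ref{thm:arcs}, any $m$ consecutive entries of $C$ have law
    $\lambda_m$ once $N\geq m+k$. So deleting the first or the last letter
    takes $\lambda_{m+1}$ to $\lambda_m$, and Kolmogorov's extension theorem
    gives a stationary coloring of $\Z$. On every finite interval it agrees in
    law with an arc of a long necklace, so it is $k$-dependent.
  \end{proof}

\section{Open problem}
  The colorings of \cite{Mallows} have $(q-2)k>2$, and their insertion sites
  are weighted according to a Mallows measure. Can their finite dependence be
  proved by a weighted version of the coupling above?

\end{document}
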